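\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}}

\title{Diameter computation and asteroidal sets: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex of a connected graph is an {\em extremity} if its non-neighbours induce a connected subgraph. The class $Ext_\alpha$ consists of the connected graphs whose modular quotient has at most $\alpha$ pairwise nonadjacent extremities. It includes those of asteroidal number at most $\alpha$. Ducoffe proved that, for an $m$-edge graph in this class, one can deterministically estimate all eccentricities to within one in $\Oh(\alpha^2m)$ time, and compute the diameter in $\Oh(\alpha^3m^{3/2})$ time.

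We give a short proof in which both statements come from one algorithm. It rests on two elementary graph searches, and it needs neither LexBFS, nor Gromov hyperbolicity, nor the theory of dominating targets. The exact version computes {\em all} eccentricities in $\Oh(\alpha^2m^{3/2})$ time. This saves a factor $\alpha$ and answers a question of Ducoffe.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our input is a finite, simple, undirected and connected graph $G=(V,E)$, with $n\geq 2$ vertices and $m$ edges. We write $d(u,v)$ for the length of a shortest $uv$-path. The eccentricity of $u$ is $e(u)=\max_{v}d(u,v)$, and the diameter is $diam(G)=\max_u e(u)$.

One breadth-first search (BFS) per vertex gives all eccentricities in $\Oh(nm)$ time. Under the Strong Exponential-Time Hypothesis, no algorithm computes even the diameter in $\Oh(m^{c})$ time with $c<2$~\cite{RoV13}. This has led to the study of graph classes where faster algorithms exist. We are concerned with classes that exclude large asteroidal sets.

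\paragraph*{Related work.}
An independent set $A$ is {\em asteroidal} if, for each $a\in A$, the rest of $A$ lies in one component of the graph obtained by deleting $a$ and its neighbours. The maximum size of such a set is the {\em asteroidal number}, and a graph is {\em AT-free} if this number is at most two. On AT-free graphs, Corneil et al.~\cite{CDHP01} approximate the diameter to within one in linear time, and Ducoffe~\cite{DucAT} computes all eccentricities in $\Oh(m^{3/2})$ time.

A vertex is an {\em extremity} if the graph stays connected when this vertex and its neighbours are deleted~\cite{KKM01}. For $\alpha\geq1$, a graph is in $Ext_\alpha$ if its quotient graph (see Sec.~\ref{sec:prelim}) has at most $\alpha$ pairwise nonadjacent extremities. Such extremities form an asteroidal set, so $Ext_\alpha$ contains all graphs of asteroidal number at most $\alpha$. Ducoffe~\cite{Duc22} introduced this class. His main theorem gives a $+1$-approximation of all eccentricities in $\Oh(\alpha^2m)$ time, and the diameter in $\Oh(\alpha^3m^{3/2})$ time. He asked whether the exact result extends to all eccentricities.

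Building on that work, Dragan et al.~\cite{DDHV25} computed the radius of graphs of asteroidal number at most $k$ in $\Oh(km^{3/2})$ time. Recently, Nogler et al.~\cite{NTV26} listed the extremities of any graph in $\tilde{\Oh}(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent. The latter bound is not subquadratic on sparse graphs. We know of no proof of the main theorem of~\cite{Duc22} besides the original one.

\paragraph*{Contributions.}
We give a short proof of that theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Given $G=(V,E)\in Ext_\alpha$, and without knowing $\alpha$, we can deterministically compute:
\begin{enumerate}
\item[(i)] in $\Oh(\alpha^2m)$ time, values $\bar e(u)$ with $e(u)-1\leq\bar e(u)\leq e(u)$ for all $u\in V$, and a vertex of eccentricity at least $diam(G)-1$;
\item[(ii)] in $\Oh(\alpha^2m^{3/2})$ time, all eccentricities, and hence the diameter.
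\end{enumerate}
\end{theorem}

The proof in~\cite{Duc22} has three main parts. It finds extremities by LexBFS followed by repeated partition refinement. It confines the search for a diametral vertex to $\Oh(\alpha^2)$ neighbourhoods, using three results on hyperbolic graphs and a hyperbolicity bound derived from dominating targets and tree spanners. Finally, it finds the largest eccentricity in each neighbourhood by a two-stage pruning procedure. Removing the knowledge of $\alpha$ takes a further algorithm, which computes an upper bound on the hyperbolicity.

We find extremities by growing a connected set greedily. We then use a single pruning rule: given a set $W$ of sources and an extremity $z$, {\em discard every vertex whose closed neighbourhood meets all the paths from $z$ to $W$ in a BFS tree}. The rule loses at most one in distance if $z$ counts as a vertex of these paths, and it loses nothing otherwise. That choice is the only difference between (i) and (ii). Moreover, $W$ may be the closed neighbourhood of any connected set. We can therefore cover the whole graph with $5\alpha$ sets of sources, and there is no need to locate the diametral vertices. This is why hyperbolicity disappears.

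Several ideas are retained from~\cite{Duc22}: the reduction to prime graphs, the bound on the number of extremities, the dominating union of $\alpha$ shortest paths, and the scheme of alternately finding an extremity and using its BFS tree to discard vertices. Our invariant for this scheme (Definition~\ref{def:closed}) adapts the {\em $u$-transitive sets} of that paper, in complementary form. We prove all that we need of these ideas. The proof of Theorem~\ref{thm:main} quotes only the standard facts on modular decomposition in Theorem~\ref{thm:mod}, on which~\cite{Duc22} also relies.

\paragraph*{Organization of the paper.}
Sec.~\ref{sec:prelim} reduces the problem to prime graphs and counts their extremities. The greedy search and the pruning rule are in Sec.~\ref{sec:framework}. Theorem~\ref{thm:main} is deduced in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:ccl} contains some final remarks.

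\section{Preliminaries}\label{sec:prelim}

The open and closed neighbourhoods of a vertex $v$ are denoted by $N(v)$ and $N[v]$. For $X\subseteq V$, put $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$. We call $X$ {\em connected} if it is nonempty and induces a connected subgraph. Paths are identified with their vertex sets. A vertex $y$ {\em intercepts} $X$ if $N[y]\cap X\neq\emptyset$, and {\em misses} $X$ otherwise. Since $G$ is connected, $n=\Oh(m)$.

\paragraph*{Distances.}
For each vertex $z$, fix a BFS tree $B_z$ rooted at $z$; it will be computed only when needed. For $x\neq z$, let $P_1(z,x)$ be the $zx$-path in $B_z$, and let $P_0(z,x)=P_1(z,x)\setminus\{z\}$. Let $\eps\in\{0,1\}$. The path $P_\eps(z,x)$ contains $x$ and a neighbour of $z$. All its vertices are within distance $d(x,z)-1+\eps$ of $x$, so we have the following familiar implication (used, for instance, in~\cite{DucAT}):
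\begin{equation}\label{eq:dist}
y \text{ intercepts } P_\eps(z,x)\quad\Longrightarrow\quad d(x,y)\leq d(x,z)+\eps .
\end{equation}

\paragraph*{Modular decomposition.}
A set $M\subseteq V$ is a {\em module} if $N(v)\setminus M$ is the same for all $v\in M$. A graph is {\em prime} if each of its modules other than $V$ has at most one vertex. A prime graph with $n\geq3$ has no universal vertex $v$, as $V\setminus\{v\}$ would be a module. Thus all its eccentricities are at least two.

A module is {\em strong} if it is comparable under inclusion with every module that it meets. The maximal strong modules other than $V$ partition $V$, and two parts are joined by all possible edges or by none. Contracting each part to a vertex gives the {\em quotient graph} $G'$, which is connected.

\begin{theorem}[\cite{Gal67,McS99}]\label{thm:mod}
This partition and the graph $G'$ can be computed in deterministic $\Oh(m)$ time. Either $G'$ is a complete graph on at least two vertices, or it is a prime graph on at least four vertices.
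\end{theorem}

\begin{lemma}[cf.~\cite{CDP19}]\label{lem:red}
If $G'$ is complete, then $diam(G)\leq2$. Otherwise, each vertex has the same eccentricity in $G$ as its part has in $G'$.
\end{lemma}
\begin{proof}
Two vertices of one part have a common neighbour in an adjacent part. Two vertices of different parts are at the same distance as these parts are in $G'$, since paths of $G$ project to walks that are no longer, and paths of $G'$ lift to $G$ with any prescribed ends in their end parts. Both statements follow, the second because all eccentricities in $G'$ are then at least two.
\end{proof}

When $diam(G)\leq2$, the eccentricities can be read off the degrees. Otherwise we may replace $G$ by $G'$. Hence, {\em until the end of Sec.~\ref{sec:proof}, we assume that $G$ is prime, that $n\geq4$, and that $G$ has at most $\alpha$ pairwise nonadjacent extremities.}

\paragraph*{Number of extremities.}
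Let $q$ be the number of extremities of $G$, and let $\chi$ be its chromatic number.

\begin{lemma}[cf.~{\cite[Sec.~3.1]{Duc22}}]\label{lem:count}
We have $q\leq\alpha\chi=\Oh(\alpha\sqrt m)$.
\end{lemma}
\begin{proof}
In an optimal colouring, each colour class holds at most $\alpha$ extremities. Any two classes are joined by an edge, so $\binom{\chi}{2}\leq m$.
\end{proof}

\section{A framework for computing extremities}\label{sec:framework}

We shall maintain a set of candidate vertices with the following property.

\begin{definition}\label{def:closed}
Let $K$ be a connected set. A set $T\subseteq V\setminus N[K]$ is {\em $K$-closed} if, for all $y\in T$ and $s\notin T\cup N[y]$, the vertex $s$ lies in the component of $G\setminus N[y]$ that contains $K$.
\end{definition}

\subsection{Finding one extremity}

It is folklore that the vertices missing a maximal non-dominating connected set form a module. The next proof adapts this argument to the domination of $T$, and carries it out in one pass.

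\begin{lemma}\label{lem:one}
Given a connected set $K$ and a nonempty $K$-closed set $T$, we can find an extremity in $T$ in $\Oh(m)$ time.
\end{lemma}
\begin{proof}
We grow $K$ as far as possible without dominating $T$.

\step{Algorithm}
Set $C:=K$ and $R:=T$. While $N(C)$ contains a vertex $v$ not yet examined, examine it: if $v$ has a non-neighbour in $R$, add $v$ to $C$ and delete its neighbours from $R$. At the end, output a vertex of $R$.

\step{Correctness}
Throughout, $C$ is connected and $R=T\setminus N[C]$ is nonempty. Consider the final sets. Each vertex of $N(C)$ was examined and not added. As $R$ only shrinks, it is adjacent to all of $R$. Thus, for any $y\in R$, we have $N(C)\subseteq N(y)$ while $y$ misses $C$. So $C$ is the component of $G\setminus N[y]$ that contains $K$.

We claim that $y$ is adjacent to every $s\notin C\cup R$. If $s\in T$, then $s\in N(C)\subseteq N(y)$. If $s\notin T$, this follows from Definition~\ref{def:closed}, because $s\notin C$. Therefore
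\[
N(y)\setminus R=V\setminus(C\cup R)\qquad\text{for every }y\in R,
\]
and $R$ is a module. Since $G$ is prime and $R\neq V$, we get $R=\{y\}$. Then $V\setminus N[y]=C$, so $y$ is an extremity.

\step{Complexity}
Keep the unexamined vertices of $N(C)$ in a queue, mark the vertices of $R$, and store $|R|$. To examine $v$, compare its number of marked neighbours with $|R|$. With the updates, this takes $\Oh(|N[v]|)$ time. No vertex is examined twice.
\end{proof}

\subsection{Finding enough extremities}

By~\eqref{eq:dist}, the set $Z$ below can replace all of $V\setminus N[K]$ when we look for vertices far from a source $x\in W$.

\begin{lemma}\label{lem:many}
Let $K$ be a connected set, let $\emptyset\neq W\subseteq N[K]$, and let $\eps\in\{0,1\}$. We can compute a set $Z\subseteq V\setminus N[K]$, in $\Oh((|Z|+1)m)$ time, such that:
\begin{itemize}
\item for every $y\notin N[K]$, there is a $z\in Z$ such that $y$ intercepts all the paths $P_\eps(z,x)$, $x\in W$;
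\item $|Z|\leq q$ if $\eps=0$, and $|Z|\leq\alpha$ if $\eps=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We alternate Lemma~\ref{lem:one} with the pruning rule.

\step{Algorithm}
Set $T:=V\setminus N[K]$ and $Z:=\emptyset$. While $T\neq\emptyset$, perform the following round.
\begin{enumerate}
\item Find an extremity $z\in T$ by Lemma~\ref{lem:one}, and add it to $Z$.
\item Delete from $T$ every vertex that intercepts all the paths $P_\eps(z,x)$, $x\in W$.
\end{enumerate}

\step{Correctness}
To justify Step 1, we show that $T$ is $K$-closed at the start of each round. Let $y\in T$ and $s\notin T\cup N[y]$. If $s\in N[K]$, then $K\cup\{s\}$ is connected and $y$ misses it. Otherwise, $s$ was deleted in an earlier round, which $y$ survived. Some path $P=P_\eps(z,x)$ of that round is thus missed by $y$ and intercepted by $s$. Since $x\in P\cap N[K]$, the set $K\cup P\cup\{s\}$ is connected, and $y$ misses it. In both cases, $s$ and $K$ lie in one component of $G\setminus N[y]$.

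Each round deletes its own vertex $z$. So the algorithm stops after $|Z|\leq q$ rounds, and the first property holds because $T$ ends up empty. If $\eps=1$, then all the paths of a round contain $z$, so no neighbour of $z$ remains in $T$. In this case the extremities in $Z$ are pairwise nonadjacent, and $|Z|\leq\alpha$.

\step{Complexity}
It suffices to perform Step 2 in $\Oh(m)$ time. Compute $B_z$ and, bottom-up, the number $w(v)$ of vertices of $W$ in the subtree rooted at each vertex $v$. To test $y\in T$, let $A=N[y]$ if $\eps=1$, and $A=N[y]\setminus\{z\}$ if $\eps=0$. Let $A^*$ consist of the vertices of $A$ with no proper ancestor in $A$. Then $y$ intercepts $P_\eps(z,x)$ exactly when $x$ is in a subtree rooted at a vertex of $A^*$. These subtrees are disjoint, so $y$ must be deleted if and only if $\sum_{v\in A^*}w(v)=|W|$.

As $A$ lies in three consecutive BFS layers, a vertex of $A$ belongs to $A^*$ unless its parent or its grandparent is in $A$. By temporarily marking $A$, we can thus test $y$ in $\Oh(|N[y]|)$ time. The sum over all $y$ is $\Oh(m)$.
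\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Covering the graph}

Lemma~\ref{lem:many} says nothing about distances between two vertices of $N[K]$. We therefore cover $V$ with sets $N[K]$ in which these distances do not exceed any eccentricity.

\begin{lemma}\label{lem:cover}
In $\Oh(\alpha m)$ time, we can compute an integer $\rho\leq\min_{x\in V}e(x)$ and connected sets $K_1,\dots,K_t$, with $t\leq5\alpha$, such that:
\begin{itemize}
\item $V=N[K_1]\cup\dots\cup N[K_t]$;
\item for every $i$, any two vertices of $N[K_i]$ are at distance at most $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Run a BFS from any vertex $r$, and put $\rho=\max\{2,\lceil e(r)/2\rceil\}$. Every vertex $x$ satisfies $e(x)\geq2$ and $e(r)\leq d(r,x)+e(x)\leq2e(x)$. Hence $\rho\leq e(x)$.

Apply Lemma~\ref{lem:many} with $K=W=\{r\}$ and $\eps=1$, and consider the paths $P_1(z,r)$, $z\in Z$. There are at most $\alpha$ of them, and at least one since $r$ is not universal. Every vertex outside $N[r]$ intercepts one of them, and every vertex of $N[r]$ intercepts them all.

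Each path has at most $e(r)+1\leq2\rho+1\leq5(\rho-1)$ vertices. Cut it into at most five subpaths with at most $\rho-1$ vertices each, and let $K_1,\dots,K_t$ be all the subpaths obtained. The sets $N[K_i]$ cover $V$, and two vertices of $N[K_i]$ are at distance at most $1+(\rho-2)+1=\rho$.
\end{proof}

\subsection{Approximate and exact computation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=1$ for (i), and $\eps=0$ for (ii).

\step{Algorithm}
Compute $\rho$ and $K_1,\dots,K_t$ by Lemma~\ref{lem:cover}. For each $i$, let $Z_i$ be the output of Lemma~\ref{lem:many} for $K=K_i$, $W=N[K_i]$ and $\eps$. Run a BFS from every vertex of $U=Z_1\cup\dots\cup Z_t$. For each $x\in V$, output
\[
\bar e(x)=\max\bigl(\{\rho\}\cup\{d(x,z)\mid z\in U\}\bigr).
\]
No step uses the value of $\alpha$.

\step{Correctness}
We have $\bar e(x)\leq e(x)$, since $\rho\leq e(x)$. Choose $i$ with $x\in N[K_i]$, and $y$ with $d(x,y)=e(x)$. If $y\in N[K_i]$, then $e(x)\leq\rho\leq\bar e(x)$. Otherwise, $y$ intercepts $P_\eps(z,x)$ for some $z\in Z_i$, and~\eqref{eq:dist} gives $e(x)\leq d(x,z)+\eps\leq\bar e(x)+\eps$. Hence
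\[
e(x)-\eps\leq\bar e(x)\leq e(x).
\]
In particular, a vertex maximizing $\bar e$ has eccentricity at least $diam(G)-\eps$.

\step{Complexity}
The total time is $\Oh\bigl(\alpha m+\sum_{i=1}^t(|Z_i|+1)m\bigr)$, where $t\leq5\alpha$. For $\eps=1$ we have $|Z_i|\leq\alpha$, which gives $\Oh(\alpha^2m)$. For $\eps=0$ we have $|Z_i|\leq q$, which gives $\Oh(\alpha qm)$. By Lemma~\ref{lem:count}, this is $\Oh(\alpha^2m^{3/2})$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The bound $\Oh(\alpha qm)$ also improves the special cases listed in~\cite{Duc22}, since the quotient graph is isomorphic to an induced subgraph of the input. By Lemma~\ref{lem:count}, all eccentricities of a graph in $Ext_\alpha$ are computed in $\Oh(\alpha^2m)$ time if it is bipartite, and in $\Oh(\alpha^2\Delta m)$ time if it has maximum degree $\Delta$. If its clique number is at most $k$, then the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ErS35} gives $q<\binom{\alpha+k}{k}$. The runtime is then linear for fixed $\alpha$ and $k$, and it is $\Oh(\alpha^3m)$ for triangle-free graphs.

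One factor $\alpha$ in all these bounds comes from treating the sets $K_i$ separately. We do not know whether the work can be shared between them so as to remove this factor.

\end{document}
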